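\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\up}[1]{\left\lceil #1\right\rceil}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}

\title{Trading Crossings for Area in Drawings of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much area can be saved in straight-line grid drawings of planar graphs if each edge may be crossed up to $k$ times. For all $1\le k\le n$, we show that
\begin{enumerate}
\item every planar graph with $n$ vertices has such a drawing with area $O(n^2/k)$, whereas no $o(n^2)$ bound was previously known for any $k=o(n)$;
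\item some planar graph with $n$ vertices requires area $\Omega(n^2/k)$, extending the quadratic lower bound for constant $k$ by Di Giacomo, Didimo, Liotta, and Montecchiani (2013);
\item every planar graph with $n$ vertices and bounded degree has such a drawing with area $O(n+(n/k)^2\log^2(2k))$, which is linear already for $k=\sqrt n\log n$.
\end{enumerate}
\end{abstract}

\section{Introduction}

How small can a drawing of a planar graph be made if we tolerate some crossings? In this paper, a \emph{drawing} places the vertices at distinct points of a grid $\{1,\ldots,W\}\times\{1,\ldots,H\}$ and draws each edge as a straight line segment that contains no vertex other than its endpoints. Its \emph{area} is $WH$. The drawing is \emph{$k$-planar} if each edge crosses at most $k$ other edges~\cite{PacTot}. Note that two edges with a common endpoint never cross or overlap.

The two extreme cases are classical. Without crossings, area $O(n^2)$ suffices for every planar graph with $n$ vertices~\cite{FrPaPo,Sch}, and nested triangles show that this is best possible~\cite{Val,FrPaPo}. With no limit on crossings, Wood~\cite{Woo} showed that area $O(n)$ suffices for all graphs of bounded chromatic number, but an edge in his drawings may be crossed $\Omega(n)$ times. We are interested in the range between these extremes.

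\subsection{Drawing arbitrary planar graphs}

The problem was taken up by Di Giacomo, Didimo, Liotta, and Montecchiani~\cite{DDLM}; see also the survey by Didimo, Liotta, and Montecchiani~\cite{SURV}. For constant $k$, crossings do not help, and the worst-case area remains quadratic. Di Giacomo et al.\ therefore aimed for subquadratic area with a \emph{sublinear} number of crossings per edge. For outerplanar graphs, they obtained area $O(n\log n)$ with $k=O(n/\log n)$, and area $O(n^{1+\eps})$ with $k=O(n^{1-\eps})$. They also extended their algorithms to a subclass of the series-parallel graphs of bounded degree.

This left open whether \emph{all} planar graphs can be drawn with $o(n^2)$ area and $o(n)$ crossings per edge. In the other direction, nothing known appears to rule out linear area with, say, $\sqrt n$ crossings per edge.

A good example to keep in mind is $K_{2,n}$. It has a crossing-free drawing with linear area, with the $n$ vertices of degree two on one row. This shape is essentially forced: Biedl, Chan, and L\'opez-Ortiz~\cite{BCL} proved a tradeoff between area and aspect ratio, and Frati~\cite{Fra} showed that one side of any crossing-free drawing has length $\Omega(n)$. A planar graph may contain both $K_{2,n}$, which makes one side of the grid long, and nested triangles, which keep the other side from being short. We need to understand how each of these obstacles weakens as $k$ grows.

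\paragraph{New results.}
We prove that the worst-case area is $\Theta(n^2/k)$ for all $1\le k\le n$. (See Table~\ref{tab}.) Thus subquadratic area is possible as soon as $k$ tends to infinity, however slowly, while linear area requires $k=\Omega(n)$.

In fact, we determine all feasible grid shapes up to constant factors. In order that every planar graph with $n$ vertices have a $k$-planar drawing on the $W\times H$ grid, the conditions
\[ \min\{W,H\}\ \ge\ cn/k \qquad\mbox{and}\qquad WH\ \ge\ cn^2/k \]
are sufficient for a large constant $c$, and necessary for a small constant $c>0$. The upper bound is in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\begin{table}[t]
\centering
\begin{tabular}{l|l|ll}
graphs & crossings per edge & area &\\[.5ex]\hline&&&\\[-1.5ex]
planar & $0$ & $\Theta(n^2)$ & \cite{FrPaPo,Sch,Val}\\
 & $O(1)$ & $\Theta(n^2)$ & \cite{DDLM}\\
 & unrestricted & $\Theta(n)$ & \cite{Woo}\\
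 & any $1\le k\le n$ & $\Theta(n^2/k)$ & {\bf new}\\[.5ex]\hline&&&\\[-1.5ex]
planar, & any $2\le k\le n$ & $O(n+(n/k)^2\log^2k)$ & {\bf new}\\
bounded degree & $\sqrt n\log n$ & $\Theta(n)$ & {\bf new}
\end{tabular}
\caption{Worst-case area of straight-line drawings with a limited number of crossings per edge.}
\label{tab}
\end{table}

\subsection{Drawing bounded-degree planar graphs}

For crossing-free drawings, a bound on the degree makes no difference to the worst case, since nested triangles have degree four. Our lower bound for $k$-planar drawings, however, uses vertices of large degree, and one may ask whether they are needed.

\paragraph{New results.}
They are needed. In Section~\ref{sec:degree}, we show that planar graphs of bounded degree have $k$-planar drawings with area $O(n+(n/k)^2\log^2k)$ for $k\ge2$. In particular, they fit on an $O(\sqrt n)\times O(\sqrt n)$ grid with $O(\sqrt n\log n)$ crossings per edge. We have no matching lower bound in this case.

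\paragraph{Techniques.}
For the upper bound, we divide the vertices into $O(n/k)$ groups that form a planar graph among themselves, draw that graph without crossings, and replace each of its vertices by a box of $O(k)$ grid points. A vertex of large degree gets a box of its own, so its many edges cause no crossings there. The room for the boxes comes from a theorem of Bekos et al.~\cite{Bek} on edge--vertex resolution. Some care is required to fill a constant fraction of a box without any edge running through a vertex; we do so by avoiding edge directions along which grid points are dense.

For the lower bound, the main step is an inequality for $k$-planar drawings of $K_{2,n}$. We find $\Omega(n/k)$ nested triangles, each with $k$ grid points near its tip. Either these points span area $\Omega(k)$, or they are collinear. (Chan~\cite{Cha} used a similar case distinction, for grid points in narrow convex regions, to construct tree drawings.) The collinear case is the more delicate one, because the line may change direction from one triangle to the next. We show that the length of a certain chord, measured in lattice steps, increases whether or not the direction changes. This avoids the loss of a logarithmic factor.

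For bounded degree, we organize each box by recursive bisection, as in the VLSI layouts of Leiserson~\cite{Lei} and Valiant~\cite{Val}. To keep edges away from vertices, we assign the color classes to points of a parabola modulo a prime. This device goes back to Erd\H os's no-three-in-line construction and was brought to colored graphs by Pach, Thiele, and T\'oth~\cite{PTT} and Wood~\cite{Woo}.

\section{$k$-Planar Drawings of Arbitrary Planar Graphs}\label{sec:upper}

In this section, we prove the $O(n^2/k)$ area bound for the full range of aspect ratios.

\subsection{Preliminaries}

All graphs are simple, and logarithms are in base 2. We need two known facts. The first follows from Euler's formula.

\begin{fact}\label{fact:order}
The vertices of a planar graph can be ordered so that each has at most five earlier neighbors.
\end{fact}

The second was announced by Chrobak, Goodrich, and Tamassia~\cite{CGT} and proved, with a somewhat smaller grid than we state, by Bekos et al.~\cite{Bek}.

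\begin{fact}\label{fact:resolution}
Every planar graph with $m$ vertices has a crossing-free drawing on the $3m\times3m$ grid in which each vertex has distance at least $1/2$ from each edge not incident to it.
\end{fact}

Given a partition of the vertices of a graph, the \emph{quotient} is the graph whose vertices are the parts, with two parts adjacent if some edge joins them. We call the partition \emph{planar} if its quotient is planar. The parts need not be connected, which is important for graphs such as $K_{2,n}$. The next lemma uses a standard count of neighborhoods in planar graphs.

\begin{lemma}\label{lem:partition}
Let $G$ be a planar graph with positive vertex weights of total $M$. For any $\tau>0$, there is a planar partition with at most $1+14M/\tau$ parts, such that each part is a single vertex or has weight at most $\tau$.
\end{lemma}
\begin{proof}
Call a part \emph{light} if its weight is at most $\tau/2$, and \emph{heavy} otherwise. Start with the partition into single vertices. As long as possible, merge two light parts that are adjacent in the quotient or have the same neighborhood in it. The first operation contracts an edge of the quotient, and the second in effect deletes a vertex. So the quotient stays planar. Each merged part has weight at most $\tau$.

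At the end, there are $h\le2M/\tau$ heavy parts, and the neighborhoods of the light parts are distinct sets of heavy parts. At most one light part has degree 0, and at most $h$ have degree 1. The light parts of degree 2 correspond to the edges of a simple planar graph on the heavy parts, so there are at most $3h$ of them. If there are $t$ light parts of degree at least 3, the edge bound for bipartite planar graphs gives $3t\le2(t+h)$, so $t\le2h$. The total number of parts is at most $1+7h$.
\end{proof}

An \emph{$a\times b$ box} is a translate of $\{1,\ldots,a\}\times\{1,\ldots,b\}$ by an integer vector.

\begin{lemma}\label{lem:boxes}
Consider a graph with a planar partition into $m$ parts, and let $a,b$ be positive integers. We can assign disjoint $a\times b$ boxes $B_X$ in the $13ma\times13mb$ grid to the parts $X$, so that the following hold no matter where each vertex is placed within the box of its part:
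\begin{enumerate}
\item[(i)] if an edge contains a point of $B_X$, then it has an endpoint in $X$;
\item[(ii)] if two edges intersect, then some part contains an endpoint of each.
\end{enumerate}
\end{lemma}
\begin{proof}
Draw the quotient by Fact~\ref{fact:resolution}, with part $X$ at the point $z_X=(x_X,y_X)$. Define
\[ B_X\ =\ \{(4ax_X+i,\ 4by_X+j)\ :\ 0\le i<a,\ 0\le j<b\}. \]
For the analysis, divide all $x$-coordinates in the large grid by $4a$ and all $y$-coordinates by $4b$. Let $Q=[0,1/4]^2$. Then $B_X$ lies in $z_X+Q$, and an edge with endpoints in $X$ and $Y$ (possibly $X=Y$) lies in $\overline{z_Xz_Y}+Q$.

Two of the possibly degenerate segments $\overline{z_Xz_Y}$ that involve no common part are disjoint. Their distance is attained at an endpoint of one of them, so it is at least $1/2$. Since $Q$ has diameter less than $1/2$, they remain disjoint after $Q$ is added to both. This proves (i) and (ii), and also that the boxes are disjoint.
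\end{proof}

\subsection{An observation about lines in a box}

An edge may cover many points of a box and make them unavailable for other vertices. We observe that few choices of an endpoint lead to such an edge.

Let $c_0=180$, and fix integers $a,b\ge c_0$. Call a nonzero integer vector $(i,j)$ \emph{short} if $|i|\le a/c_0$ and $|j|\le b/c_0$. Call a line \emph{dense} if it is parallel to a short vector. An integer vector is \emph{primitive} if its coordinates are relatively prime.

\begin{obs}\label{obs:lines}
Let $B$ be an $a\times b$ box.
\begin{enumerate}
\item[(i)] A line that is not dense contains at most $c_0$ points of $B$.
\item[(ii)] For any point $u$, the dense lines through $u$ together contain at most $ab/10$ points of $B$.
\end{enumerate}
\end{obs}
\begin{proof}
Suppose that a line which is not dense contains $t\ge2$ points of $B$. Consecutive points differ by a vector $(i,j)$ that is not short, say with $|i|>a/c_0$. Since $(t-1)|i|<a$, we get $t\le c_0$. This proves (i).

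For (ii), the horizontal and vertical lines through $u$ contain at most $a+b\le2ab/c_0$ points. Every other dense line has a primitive direction $(i,\pm j)$ with $1\le i\le a/c_0$ and $1\le j\le b/c_0$. It contains at most $\min\{\up{a/i},\up{b/j}\}\le2\sqrt{ab/(ij)}$ points. Using $\sum_{i\le x}i^{-1/2}\le2\sqrt x$, we bound the total by
\[ \frac{2ab}{c_0}\:+\:4\sqrt{ab}\cdot2\sqrt{a/c_0}\cdot2\sqrt{b/c_0}\ =\ \frac{18ab}{c_0}\ =\ \frac{ab}{10}.\qedhere \]
\end{proof}

\subsection{The drawing algorithm}

\begin{theorem}\label{thm:upper}
There is a constant $C$ such that the following holds. If $n\ge k\ge1$, $\min\{W,H\}\ge Cn/k$, and $WH\ge Cn^2/k$, then every planar graph with $n$ vertices has a $k$-planar drawing on the $W\times H$ grid.
\end{theorem}
\begin{proof}
Give each vertex $v$ the weight $1+\deg(v)$. The total weight is at most $7n$. Lemma~\ref{lem:partition} with $\tau=k/2$ yields a planar partition with $m\le1+196n/k\le200n/k$ parts, such that
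\begin{quote}
$(*)$\ \ if a part $X$ has more than one vertex, then the number of vertices in $X$ plus the number of edges with an endpoint in $X$ is at most $k/2$.
\end{quote}
Let $a=\down{W/(13m)}$ and $b=\down{H/(13m)}$. For $C$ sufficiently large,
\[ a,b\ \ge\ C/5200\ \ge\ c_0\qquad\mbox{and}\qquad ab\ \ge\ WH/(26m)^2\ \ge\ Ck/5200^2\ \ge\ 12c_0k. \]
Take the boxes from Lemma~\ref{lem:boxes}. They lie in the $W\times H$ grid.

We place the vertices one at a time, in the order of Fact~\ref{fact:order}, each in the box of its part. An edge is drawn as soon as both endpoints are placed. We maintain that the vertices are at distinct points, that no edge passes through a vertex, and that no edge lies on a dense line.

Let $v$ be the next vertex, and let $X$ be its part. We exclude three kinds of points from $B_X$:
\begin{enumerate}
\item \emph{Points on a dense line through an earlier neighbor of $v$.} By Observation~\ref{obs:lines}(ii), there are at most $5\cdot ab/10=ab/2$ of these.

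\item \emph{Points covered by a vertex or an edge already drawn.} By Lemma~\ref{lem:boxes}(i), such an edge has an endpoint in $X$. If $X=\{v\}$, nothing is excluded. Otherwise, $(*)$ and Observation~\ref{obs:lines}(i) show that at most $c_0k/2$ points are excluded.

\item \emph{Remaining points $z$ such that, for some earlier neighbor $u$ of $v$, the segment $\overline{uz}$ contains an earlier vertex $w\ne u$.} Fix $u$. By Lemma~\ref{lem:boxes}(i), $w$ shares a part with $u$ or with $v$. By $(*)$, there are at most $k$ such vertices $w$. The point $z$ lies on the line through $u$ and $w$, which is not dense since $z$ survived step~1. So each pair $(u,w)$ excludes at most $c_0$ points, for a total of at most $5c_0k$.
\end{enumerate}
Altogether we exclude at most $ab/2+5.5c_0k<ab$ points. Place $v$ at any point that remains. All three invariants are preserved, so in the end we have a valid drawing.

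To count crossings, fix an edge $e$ and suppose that $e'$ crosses it. By Lemma~\ref{lem:boxes}(ii), some part $X$ contains an endpoint of each. Crossing edges have no common endpoint, so $X$ has more than one vertex. There are at most two choices for $X$, and by $(*)$ at most $k/2$ choices of $e'$ for each. Hence the drawing is $k$-planar.
\end{proof}

Taking $W=H=\lceil Cn/\sqrt k\rceil$, we obtain:

\begin{corollary}\label{cor:upper}
For any $n\ge k\ge1$, every planar graph with $n$ vertices has a $k$-planar drawing with width and height $O(n/\sqrt k)$, and thus with area $O(n^2/k)$.
\end{corollary}

\noindent{\em Remark.} The proof constructs the drawing of the corollary in polynomial time. The constants were chosen for convenience.

\section{A Matching Lower Bound}\label{sec:lower}

In this section, we show that both hypotheses of Theorem~\ref{thm:upper} are necessary, up to the value of the constant. As in Frati's lower bound for series-parallel graphs~\cite{Fra}, we combine a graph that forces both sides of the grid to be fairly long with a large copy of $K_{2,N}$. Throughout, $k$ is a positive integer.

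\subsection{Thick nested triangles}

The bound on the shorter side comes from the familiar idea of replacing each edge by many parallel paths. To get the right dependence on $k$, we use a theorem of Haxell~\cite{Hax}:

\begin{fact}\label{fact:haxell}
If the vertices of a graph with maximum degree at most $D\ge1$ are partitioned into classes of size at least $2D$, then some independent set contains one vertex from each class.
\end{fact}

\begin{lemma}\label{lem:nested}
For any integer $h\ge1$, there is a planar graph with at most $54hk$ vertices whose $k$-planar drawings all have width and height at least $2h$.
\end{lemma}
\begin{proof}
Let $T$ consist of disjoint triangles $C_1,\ldots,C_{2h}$, with the three vertices of $C_i$ joined to the corresponding vertices of $C_{i+1}$. It has $6h$ vertices and fewer than $12h$ edges. Replace each edge by $4k$ paths of length two. The resulting graph is planar and has at most $6h+48hk\le54hk$ vertices.

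In a $k$-planar drawing, each of these paths crosses at most $2k$ others. By Fact~\ref{fact:haxell}, we can select one path for each edge of $T$ so that no two selected paths cross. They form a plane embedding of $T$ with all vertices and bends at grid points.

Since $T$ is 3-connected, its embedding on the sphere is unique, and each $C_i$ separates the earlier triangles from the later ones. Whichever face is the outer face, either $C_1,\ldots,C_h$ or $C_{h+1},\ldots,C_{2h}$ are therefore drawn as strictly nested polygons. Their leftmost and rightmost corners occupy $2h$ distinct columns. The same argument applies to rows.
\end{proof}

\subsection{An inequality for $K_{2,N}$}

We use two elementary bounds on areas. The first is immediate from Pick's theorem. The second holds because a convex set that contains a segment of length $\ell$ and has extent $w$ in the perpendicular direction has area at least $\ell w/2$.

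\begin{fact}\label{fact:area}
Let $K$ be a bounded convex set in the plane.
\begin{enumerate}
\item[(i)] If $K$ contains $k+2$ integer points, not all on one line, then its area is at least $k/2$.
\item[(ii)] If $K$ contains two segments with difference vectors $\mathbf u$ and $\mathbf v$, then its area is at least $|\det(\mathbf u,\mathbf v)|/2$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:k2n}
If $K_{2,N}$ has a $k$-planar drawing on the $W\times H$ grid with $W\ge H$, then
\[ N\ \le\ 24\sqrt{kWH}+12W+12k+1. \]
\end{lemma}
\begin{proof}
Assume $N\ge2$, and let $u,v$ be the vertices in the class of size two. A third vertex on the line $uv$ must lie between $u$ and $v$, and there is at most one such vertex, since no edge passes through a vertex. So one open side of the line contains $N'\ge(N-1)/2$ vertices. For a point $q$ on this side, let $\Delta(q)$ be the triangle $uvq$, and let $f(q)$ be twice its area. Then $f$ is an affine function, and $f\le WH$ at all vertices. Number the vertices on this side $q_1,\ldots,q_{N'}$ in nondecreasing order of $f$.

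\medskip\noindent\emph{Finding nested triangles.}
Call $q_i$ and $q_j$ \emph{nested} if one lies in the interior of the other's triangle. In that case the inner one has the strictly smaller value of $f$, and so the smaller index. The two triangles have different angles at $u$, and also at $v$, because no edge passes through a vertex. If the two vertices are not nested, then one of them, say $q_i$, has the smaller angle at $u$ and the larger angle at $v$, and the edge $uq_i$ crosses $vq_j$. Consequently, each $q_i$ is nested with all but at most $2k$ of the others.

Let $m=\down{(N'-1)/(6k)}$. We select vertices $p_0,\ldots,p_m$, starting with $p_0=q_1$. Given $p_{i-1}=q_s$, let $p_i$ be one of the $2k+1$ vertices $q_{s+3k+1},\ldots,q_{s+5k+1}$ that is nested with $p_{i-1}$. The index grows by at most $6k$ in each step, so all $m$ steps can be carried out. Write $f_i=f(p_i)$. We have $\Delta(p_0)\subset\cdots\subset\Delta(p_m)$ and $0<f_0<\cdots<f_m$.

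Define the \emph{tip} of step $i$ to be
\[ K_i\ =\ \{z\in\Delta(p_i)\ :\ f(z)\ge f_{i-1}\}. \]
It contains $p_{i-1}$ and $p_i$, and also the $k$ or more vertices among $q_{s+1},\ldots,q_{s+3k}$ that are nested with $p_i$. It is a copy of $\Delta(p_i)$ scaled by $(f_i-f_{i-1})/f_i$, so its area is $(f_i-f_{i-1})^2/(2f_i)$. Call step $i$ \emph{fat} if this area is at least $k/2$, that is, if
\[ (f_i-f_{i-1})^2\ \ge\ kf_i, \]
and \emph{thin} otherwise.

\medskip\noindent\emph{Counting fat steps.}
A fat step satisfies
\[ \sqrt{f_i}-\sqrt{f_{i-1}}\ \ge\ \frac{f_i-f_{i-1}}{2\sqrt{f_i}}\ \ge\ \frac{\sqrt k}2. \]
Since $f_m\le WH$, there are at most $2\sqrt{WH/k}$ fat steps.

\medskip\noindent\emph{Counting thin steps.}
Let step $i$ be thin. By Fact~\ref{fact:area}(i), the integer points in $K_i$ are collinear. They lie on the segment $\overline{p_{i-1}p_i}$, because their $f$-values are between $f_{i-1}$ and $f_i$. Hence $p_i-p_{i-1}=g_i\dd_i$ for a primitive vector $\dd_i$ and an integer $g_i\ge k+1$. Define
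\[ \lambda_i\ =\ (f_i-f_{i-1})/g_i\qquad\mbox{and}\qquad t_i\ =\ f_i/\lambda_i. \]
Here $\lambda_i$ is the increase of $f$ under translation by $\dd_i$. The ray from $p_i$ through $p_{i-1}$ leaves $\Delta(p_i)$ through the base $\overline{uv}$, where $f=0$. So it cuts out a chord of $\Delta(p_i)$ with difference vector $t_i\dd_i$. This chord contains $\overline{p_{i-1}p_i}$ and fits in the bounding rectangle of the grid, which gives
\begin{equation}\label{eq:range}
k\ <\ t_i\ \le\ W.
\end{equation}
Thinness says that $g_i^2\lambda_i^2<kt_i\lambda_i$, and so
\begin{equation}\label{eq:thin}
\lambda_i\ <\ \frac{k}{(k+1)^2}\,t_i\ \le\ t_i/4.
\end{equation}

We claim that $t_j>t_i+k$ for any two thin steps $i<j$.
\begin{itemize}
\item {\sc Case 1:} $\dd_i$ and $\dd_j$ are parallel. Both are primitive and increase $f$, so they are equal, and $\lambda_i=\lambda_j$. Then
\[ t_j-t_i\ =\ (f_j-f_i)/\lambda_j\ \ge\ (f_j-f_{j-1})/\lambda_j\ =\ g_j\ >\ k. \]
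\item {\sc Case 2:} $\dd_i$ and $\dd_j$ are not parallel. Then $|\det(\dd_i,\dd_j)|\ge1$. The triangle $\Delta(p_j)$ contains both chords, so Fact~\ref{fact:area}(ii) gives $t_it_j\le f_j=\lambda_jt_j$. By (\ref{eq:thin}), $t_i\le\lambda_j<t_j/4$. By (\ref{eq:range}), $t_j>4t_i>t_i+k$.
\end{itemize}
The claim and (\ref{eq:range}) imply that there are at most $W/k$ thin steps.

\medskip
We conclude that $m\le2\sqrt{WH/k}+W/k$. The lemma follows, as $N\le2N'+1\le12k(m+1)+1$.
\end{proof}

\subsection{Combining the two graphs}

\begin{theorem}\label{thm:lower}
For any $n\ge k\ge1$, there is a planar graph with $n$ vertices such that every $k$-planar drawing of it on a $W\times H$ grid has $\min\{W,H\}=\Omega(n/k)$ and $WH=\Omega(n^2/k)$.
\end{theorem}
\begin{proof}
By symmetry, assume $W\ge H$. If $n<108k$, the trivial bounds $H\ge1$ and $WH\ge n$ suffice. Otherwise, take the graph of Lemma~\ref{lem:nested} with $h=\down{n/(108k)}$. It has at most $n/2$ vertices. Put a disjoint copy of $K_{2,N}$ on the remaining vertices, so that $N\ge n/2-2$.

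Lemma~\ref{lem:nested} gives $H\ge2h\ge n/(108k)$. Lemma~\ref{lem:k2n} gives
\[ 24\sqrt{kWH}+12W\ \ge\ n/2-3-12k\ \ge\ n/2-15k\ \ge\ n/3. \]
So either $\sqrt{kWH}\ge n/144$, or $W\ge n/72$. In both cases $WH\ge n^2/(144^2k)$.
\end{proof}

Together with Corollary~\ref{cor:upper}, this gives:

\begin{corollary}
For all $n\ge k\ge1$, the worst-case area of $k$-planar drawings of planar graphs with $n$ vertices is $\Theta(n^2/k)$.
\end{corollary}

\noindent{\em Remarks.} The graph constructed above is bipartite. Adding edges preserves the lower bound, so it also holds for triangulations.

Lemma~\ref{lem:k2n} depends on the edges being straight. It would be interesting to find the corresponding tradeoff when edges may bend at grid points.

\section{$k$-Planar Drawings of Bounded-Degree Planar Graphs}\label{sec:degree}

In this section, the maximum degree is bounded by a constant, on which the $O$ notation may depend. We keep the framework of Section~\ref{sec:upper}, but let each part have nearly $k^2$ vertices instead of $k$. Arbitrary placement within a box would now create too many crossings, so we confine each vertex to a small cell of its box. This in turn calls for a different way of keeping edges away from vertices.

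\subsection{Larger parts}

We use the following separator theorems, due to Frederickson~\cite{Fre} and to Lipton and Tarjan~\cite{LipTar} respectively.

\begin{fact}\label{fact:sep}
Let $G$ be a planar graph with $n$ vertices.
\begin{enumerate}
\item[(i)] For any $n\ge r\ge2$, $G$ is the union of $O(n/r)$ subgraphs, called regions, such that each region has $O(r)$ vertices, of which $O(\sqrt r)$ are shared with other regions.
\item[(ii)] After removing $O(\sqrt n)$ vertices, we can divide the rest into two sets of size at most $n/2$ with no edge between them.
\end{enumerate}
\end{fact}

For bounded degree, we may distribute the removed vertices in (ii) between the two sets. Doing this twice splits any set of $t$ vertices into four groups of size at most $\up{t/4}$, with $O(\sqrt t)$ edges between different groups.

\begin{lemma}\label{lem:partition2}
For any $n\ge r\ge2$, every planar graph with $n$ vertices and bounded degree has a planar partition into $O(n/r)$ parts, each with $O(r)$ vertices and $O(\sqrt r)$ edges to other parts.
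\end{lemma}
\begin{proof}
Apply Fact~\ref{fact:sep}(i). There are $O(n/\sqrt r)$ shared vertices. A \emph{piece} is either a single shared vertex or a connected component of the graph induced by the other vertices. A piece of the second kind lies in one region, and its outgoing edges end at shared vertices of that region. So each piece $Y$ has $O(r)$ vertices and $\delta(Y)=O(\sqrt r)$ outgoing edges. Every edge between pieces has a shared endpoint, so $\sum_Y\delta(Y)=O(n/\sqrt r)$.

Contract each piece $Y$ to a vertex of weight $|Y|/r+\delta(Y)/\sqrt r=O(1)$. The result is a planar graph of total weight $O(n/r)$. Lemma~\ref{lem:partition} with $\tau=1$ combines the pieces into $O(n/r)$ parts of weight $O(1)$ each, with a planar quotient.
\end{proof}

\subsection{An observation about common divisors}

Fix the prime $p=101$. Given an integer $S$, call a pair of integer points $u,v$ \emph{unsafe} if $v-u=g\dd$ for an integer $g>p$ and an integer vector $\dd$ with $\|\dd\|_\infty\le S$.

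\begin{obs}\label{obs:gcd}
Let $s\ge p^2$ and $S\ge ps$ be integers. Let $u,z\in\Z^2$ with $u\not\equiv z\pmod p$, and let $A=\{z+p\cdot(i,j):0\le i,j<s\}$. The number of points $v\in A$ for which the pair $u,v$ is unsafe is at most
\[ 4s^2/p\:+\:s\,(1+\log(6S^3)). \]
\end{obs}
\begin{proof}
The set $A$ has diameter less than $2S$. There are two cases.
\begin{itemize}
\item {\sc Case 1:} all points of $A$ have distance more than $4S^3$ from $u$. Then $\sin\angle vuv'<1/(2S^2)$ for all $v,v'\in A$. On the other hand, the angle between two nonparallel integer vectors with coordinates at most $S$ in absolute value has sine at least $1/(2S^2)$. So all the points in question lie on one line through $u$, and there are at most $s$ of them.

\item {\sc Case 2:} otherwise. Now all points of $A$ have distance at most $6S^3$ from $u$. Suppose that $v-u=g\dd$ with $g>p$. Since $v\not\equiv u\pmod p$, the number $g$ is not divisible by $p$. Either $g$ has a prime factor larger than $p$, or we can multiply its prime factors one by one to obtain a divisor between $p$ and $p^2$. Thus both coordinates of $v-u$ are divisible by some $q$ coprime to $p$, such that $p<q\le s$ or $q$ is a prime larger than $s$.

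Each $q$ of the first kind accounts for at most $\up{s/q}^2\le4s^2/q^2$ points of $A$. These bounds sum to at most $4s^2/p$. For the second kind, consider one row of $A$. If it has the same $y$-coordinate as $u$, we count all its $s$ points. In any other row, the $y$-coordinate of $v-u$ is a fixed nonzero integer with at most $\log(6S^3)$ prime factors. Each prime $q>s$ divides the $x$-coordinate of $v-u$ for at most one $v$ in the row. So the second kind accounts for at most $s+s\log(6S^3)$ points.\qedhere
\end{itemize}
\end{proof}

\subsection{The improved drawing algorithm}

\begin{theorem}\label{thm:degree}
For any $n\ge r\ge2$, every planar graph with $n$ vertices and bounded degree has a drawing with width and height $O(n/\sqrt r)$ in which each edge crosses $O(\sqrt r\log r)$ others.
\end{theorem}
\begin{proof}
Let $\ell=\up{\log r}$, and let $J\ge0$ be the smallest integer with $2^J\ell\ge\sqrt r$. Then $2^J\ell=\Theta(\sqrt r)$ and $J=O(\ell)$. Let $s=c\ell$ for a large integer constant $c\ge p^2$, and let $S=2^Jps=O(\sqrt r)$. The drawing is built in three steps:
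\begin{enumerate}
\item Take the partition from Lemma~\ref{lem:partition2} and the boxes from Lemma~\ref{lem:boxes} with $a=b=S$. The width and height are $O((n/r)S)=O(n/\sqrt r)$.

\item Split each part into four groups as described after Fact~\ref{fact:sep}, assign the groups to the four quadrants of its box, and repeat to depth $J$. At level $j$, a box is divided into $4^j$ square \emph{cells}, each with $O(r/4^j)$ vertices assigned to it. A cell at level $J$ is a $ps\times ps$ box and has $O(\ell^2)$ vertices, with a hidden constant independent of $c$.

\item Use Fact~\ref{fact:order} to order the vertices and to color them properly with colors $1,\ldots,6$. The \emph{candidates} for a vertex of color $i$ are the $s^2$ points of its level-$J$ cell that are congruent to $(i,i^2)$ modulo $p$. Place each vertex in turn at an unoccupied candidate that forms no unsafe pair with an earlier neighbor.
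\end{enumerate}

Step~3 always succeeds if $c$ is large enough. Indeed, $\log S=O(\ell+\log c)$ and $4/p<1/25$, so the bound in Observation~\ref{obs:gcd} is at most $s^2/10$. The observation applies to each earlier neighbor, as neighbors have different colors. These neighbors exclude at most $s^2/2$ candidates, and fewer than $s^2/2$ candidates are occupied.

We next check that the drawing is valid. Suppose that an edge $uv$ passes through a third vertex $w$, and write $v-u=g\dd$ with $g>0$ and $\dd$ primitive. Three points of distinct colors cannot be collinear, since their orientation determinant is congruent to a nonzero Vandermonde determinant modulo $p$. So $w$ has the color of an endpoint, say $u$. Then $w-u=g'\dd$ for an integer $0<g'<g$, and $g'\dd\equiv0\pmod p$. As $\dd$ is primitive, $p$ divides $g'$, and thus $g>p$. Moreover, $w$ shares a box with $u$ or $v$ by Lemma~\ref{lem:boxes}(i), and thus $\|\dd\|_\infty\le S$. So the pair $u,v$ is unsafe, a contradiction.

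It remains to count the edges crossing a given edge $e$. By Lemma~\ref{lem:boxes}(ii), each has an endpoint in one of the at most two parts that contain endpoints of $e$. Fix such a part $X$. Only $O(\sqrt r)$ edges leave $X$. Charge every edge inside $X$ to the smallest cell that contains both of its endpoints. A cell at level $j<J$ is charged $O(\sqrt r/2^j)$ edges, and a cell at level $J$ is charged $O(\ell^2)$ edges. The segment $e$ meets the convex hulls of only $O(2^j)$ of the level-$j$ cells of $B_X$, and it cannot cross an edge charged to any other cell of that level. The number of edges crossing $e$ is therefore
\[ O\left(\sqrt r\:+\:\sum_{j=0}^{J-1}2^j\cdot\frac{\sqrt r}{2^j}\:+\:2^J\ell^2\right)\ =\ O(\sqrt r\log r).\qedhere \]
\end{proof}

Given $k$, we choose $r=\min\{n,\down{(\eps k/\log k)^2}\}$ for a sufficiently small constant $\eps>0$. If this is less than 2, then $k=O(1)$ and a crossing-free drawing will do. We obtain:

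\begin{corollary}
For any $n\ge k\ge2$, every planar graph with $n$ vertices and bounded degree has a $k$-planar drawing with area $O(n+(n/k)^2\log^2k)$.
\end{corollary}

\noindent{\em Remarks.} The exact tradeoff for bounded degree remains open. In particular, we do not know whether near-linear area is possible for these graphs with polylogarithmically many crossings per edge.

\end{document}
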